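# Linear Stability of Higher Dimensional Topological Taub-NUT/Bolt-AdS Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the second variation of the Euclidean action at the Taub-NUT/Bolt-AdS solutions in every even dimension $2u+2\ge6$, allowing all normalizable perturbations. We prove that the NUT solution over $\mathbb{CP}^u$ is strictly stable at every temperature. For the Bolt solution of degree one over $\mathbb{CP}^u$ or $(S^2)^u$, the whole large branch is strictly stable, exactly one zero mode appears at the minimum temperature, and the small branch has a negative mode. Over $\mathbb{CP}^u$ with $u\ge3$ this negative mode is unique. Planar and hyperbolic Bolt solutions are strictly stable beyond an explicit radius. Finally, over $\mathbb{CP}^u$ there is exactly one NUT-Bolt transition, for both odd and even $u$, and it joins two strictly stable phases.

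## I. Introduction

The Schwarzschild-AdS black hole has two branches which meet at a minimum temperature, and the large one dominates beyond the Hawking-Page transition [1]. A saddle of the Euclidean action is locally stable only if it has no negative mode [2]. For Schwarzschild-AdS, Prestidge found numerically that the spherical negative mode disappears where the branches meet [3]. Results excluding zero modes were proved in [4].

The Taub-NUT/Bolt-AdS solutions have a similar phase structure [5] and exist in all even dimensions [6,7]. Their extended thermodynamics was studied in [8,9], and for topological base spaces by Lee [10]. From the signs of the entropy, the specific heat and the Gibbs free energy, Lee found a window of stability for the NUT solution. He also found that the large Bolt becomes stable beyond a certain temperature, while the small Bolt never does. These criteria compare solutions within one family, and do not decide whether a given solution is stable against metric fluctuations.

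That question has been studied in four dimensions. Warnick [11] examined the $SU(2)$-invariant modes, found a negative mode of the small Bolt numerically, and conjectured that the NUT and the large Bolt are stable against all modes. The four-dimensional NUT is self-dual, so it is nondegenerate by Fine's theorem [12]. Recently Li [13] proved that the four-dimensional Bolt has no zero mode outside a discrete set of parameters, which contains the minimum temperature. We know of no determination of stability against all modes in higher dimensions.

In this paper we prove the analogue of Warnick's conjecture in every even dimension from six on. We use Koiso's formula [14], Hardy inequalities, and a linearized Birkhoff argument of the kind used in [4]. Positive supersolutions and splittings by circle charge also appear in recent work on related geometries [15,16]. The main new point is an estimate in which the first eigenvalue of the base cancels the only negative term, so that no tensor harmonics are needed.

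In Sec. II we state the results, and treat in turn the NUT solution, the Bolt solution and their action difference. Sec. III is the conclusion.

## II. Topological Taub-NUT/Bolt-AdS Spaces

We put $n=2u\ge4$ and set the AdS radius to one, so that ${\rm Ric}=-(n+1)g$. Other values of the pressure follow by scaling. The metric is [6,7]
$$ds^2=\frac{dr^2}{f}+f\theta^2+\rho\,ds_B^2,\qquad \rho=r^2-N^2,\qquad d\theta=2N\omega, \tag{2.1}$$
$$f(r)=\frac{r}{\rho^u}\int_{r_+}^r\frac{\rho(a)^u\,[k+(n+1)\rho(a)]}{a^2}\,da. \tag{2.2}$$
Here $N>0$, and $\theta=d\tau+\cdots$ is a connection on a circle bundle over $B$, with $\tau$ of period $\beta=1/T$.

The base $B$ has Kähler form $\omega$, complex structure $J$ and ${\rm Ric}_B=kg_B$. It is a product of complex projective spaces for $k=1$, a flat torus for $k=0$, and a compact quotient of a product of complex hyperbolic spaces for $k=-1$. This includes the products of surfaces considered in [10].

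The NUT solution has $r_+=N$. We take $B=\mathbb{CP}^u$ and $\beta=4\pi(u+1)N$, the case in which it is a smooth metric on the ball. The Bolt solution has $r_+=r_B>N$, and is smooth when
$$\frac{4\pi}{\beta}=f'(r_B)=\frac{k+(n+1)\rho_B}{r_B}. \tag{2.3}$$
The derivative of the right side in $r_B$, at fixed $N$, is $\Gamma(r_B)/r_B^2$, where
$$\Gamma(r)=(n+1)(r^2+N^2)-k. \tag{2.4}$$

For $k=1$ the bundle has Chern class $\pm s\,c_1(B)$, and $\beta=4\pi N/s$. Degree one means $s=1/(u+1)$ for $\mathbb{CP}^u$ and $s=1/2$ for $(S^2)^u$. With $X=r_B/N$, Eq. (2.3) becomes
$$(n+1)N^2=\frac{sX-1}{X^2-1}.$$
For $s<1$ there are two branches, both with $X>1/s$. They meet at the minimum temperature $T_{\min}$, where $X=X_*=(1+\sqrt{1-s^2})/s$. The large branch has $\Gamma(r_B)>0$ and the small branch has $\Gamma(r_B)<0$. Note that $X_*\ge3$ when $s\le3/5$.

Stability is governed by
$$L=\nabla^*\nabla-2\mathring R,\qquad Q(h)=\int|\nabla h|^2-2\langle\mathring Rh,h\rangle,$$
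where $(\mathring Rh)_{ab}=R_{acbd}h^{cd}$ and $\mathring Rg={\rm Ric}$. On transverse traceless tensors, $Q$ is a positive multiple of the second variation of the action [2,11]. The standard identities
$${\rm tr}\,L=(\nabla^*\nabla+2n+2)\,{\rm tr},\qquad {\rm div}\,L=(\nabla^*\nabla+n+1)\,{\rm div}$$
show that every $L^2$ eigentensor with eigenvalue $\le0$ is transverse traceless. We may therefore work with traceless $h$ and impose no gauge condition. We call a solution *strictly stable* if the bottom of the $L^2$ spectrum of $L$ is positive.

**Theorem 1.** For every $u\ge2$ and $N>0$, the NUT solution is strictly stable.

**Theorem 2.** Let $u\ge2$.

(a) Let $k=1$ and $s\le3/5$. The large Bolt is strictly stable for all $T>T_{\min}$. At $T_{\min}$, $L$ is nonnegative and has a one-dimensional kernel. The small Bolt has a negative mode.

(b) If $B=\mathbb{CP}^u$, $u\ge3$ and $s\le1/3$, the small Bolt has exactly one negative mode and no zero mode.

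(c) For $k=0$, the Bolt is strictly stable if $r_B\ge3N$. For $k=-1$ the same holds if also $\rho_B\ge2/(n-3)$.

**Theorem 3.** For $B=\mathbb{CP}^u$, $u\ge2$ and degree one, there is a unique $T_c>T_{\min}$ such that, among these solutions, the NUT has the least action for $T<T_c$ and the large Bolt for $T>T_c$. The transition is of first order.

### The quadratic form

Let $e_0=\sqrt f\,\partial_r$ and $e_1=\partial_\tau/\sqrt f$. They span the vertical plane, and its orthogonal complement is called horizontal. A dot denotes $e_0$. We define
$$\epsilon=\frac Nr,\quad x=\frac{r\sqrt f}{\rho},\quad w=\frac{f'}{2\sqrt f},\quad y=\frac f\rho=(1-\epsilon^2)x^2,\quad E=wx-\epsilon^2x^2,\quad K=\frac k\rho .$$

The derivatives $\nabla_{e_0}$ and $\nabla_{e_1}$ preserve the splitting and $J$, and $\nabla_{e_1}e_0=we_1$. For horizontal $Y$,
$$\nabla_Ye_a=S_aY,\qquad S_0=x,\qquad S_1=\epsilon xJ .$$
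For orthonormal horizontal $Y,Z$, the curvature is given by
$$\sec(e_0,e_1)=nE-(n+1),\qquad \sec(e_a,Y)=-E,$$
$$\sec(Y,Z)=\frac{\sec_B}{\rho}-x^2-3\epsilon^2x^2\omega(Y,Z)^2,\qquad R_{01YZ}=2R_{0Y1Z}=\pm2\epsilon(E-y)\,\omega(Y,Z).$$
The horizontal Einstein equation is
$$K+n+1=2E+(n-1+3\epsilon^2)x^2. \tag{2.5}$$
Differentiating $y$ and then (2.5) gives
$$y'=\frac2r(E-y),\qquad \frac\rho rE'=(n+1)(1-E)-3\epsilon^2(E-y). \tag{2.6}$$

A traceless tensor splits orthogonally as $h=\phi\Pi+\psi+h_v+\eta+\zeta$, with the following pieces:

- $\Pi=(g_V-\frac2ng_H)/\sqrt{2+4/n}$, where $g_V$ and $g_H$ are the vertical and horizontal metrics.
- $\psi$ is vertical and traceless.
- $h_v$ is the mixed part. We write $v_a=h(e_a,\cdot)|_H$, so that $|h_v|^2=2|v_0|^2+2|v_1|^2$.
- $\eta$ is horizontal, traceless and $J$-invariant.
- $\zeta$ is horizontal and $J$-anti-invariant.

This splitting is preserved by $\nabla_{e_0}$, $\nabla_{e_1}$ and $\mathring R$. From the curvature above,
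$$\begin{aligned}
\mathring R_\phi&=(n+2)E-(n+1), &\mathring R_\psi&=n+1-nE,\\
\mathring R_\eta&=\mathring R_B/\rho+(1-3\epsilon^2)x^2, &\mathring R_\zeta&=\mathring R_B/\rho+(1+3\epsilon^2)x^2,
\end{aligned}\tag{2.7}$$
$$\langle\mathring Rh_v,h_v\rangle=E|h_v|^2\pm12\epsilon(E-y)\langle v_0,Jv_1\rangle. \tag{2.8}$$
Thus the eigenvalues on $h_v$ are $E\pm3\epsilon(E-y)$.

On a factor of $B$ of real dimension $n_i$, put $c_i=k/(n_i+2)$. Then $\mathring R_B$ equals $k$ on the metric of that factor, $2c_i$ on traceless $J$-invariant tensors, and $-4c_i$ on anti-invariant ones. It vanishes on tensors mixing two factors. Hence
$$\mathring R_B\le\max(k,0)\ \text{ on }\eta,\qquad \mathring R_B\le\max(-k,0)\ \text{ on }\zeta. \tag{2.9}$$
For $B=\mathbb{CP}^u$, Eq. (2.5) gives
$$\mathring R_\eta=\frac{4E-2(n+1)+3ny}{n+2},\qquad \mathring R_\zeta=\frac{4(n+1)-8E-3(n-2)y}{n+2}. \tag{2.10}$$

Write $|\nabla h|^2=|\nabla_{e_0}h|^2+|\nabla_{e_1}h|^2+\mathcal H$, where $\mathcal H\ge0$ contains the horizontal derivatives. Let $D$ be the horizontal derivative induced from $B$. For horizontal $U,Y,Z$,
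$$\begin{aligned}
(\nabla_Uh)(e_a,Y)&=(D_Uv_a)(Y)-h(S_aU,Y)+\textstyle\sum_bh_{ab}\langle S_bU,Y\rangle,\\
(\nabla_Uh)(Y,Z)&=(D_Uh)(Y,Z)+\Omega(U;Y,Z),\\
\langle\nabla_Uh,\Pi\rangle&=U\phi-\sqrt{2+4/n}\,\textstyle\sum_av_a(S_aU),
\end{aligned}\tag{2.11}$$
where $\Omega(U;Y,Z)=\sum_a[\langle S_aU,Y\rangle v_a(Z)+\langle S_aU,Z\rangle v_a(Y)]$.

The fixed set of $\partial_\tau$ has codimension at least two, so tensors compactly supported in $r>r_+$ are dense in $H^1$. Let $\chi$ be any of the five components of such a tensor, and let $F(r)>0$. Expanding $\int|\nabla_{e_0}\chi-(\dot F/F)\chi|^2\ge0$ gives the Hardy inequality
$$\int|\nabla_{e_0}\chi|^2\ge\int H|\chi|^2,\qquad H=-\frac{(\rho^ufF')'}{\rho^uF}. \tag{2.12}$$
We may choose a different $F$ for each component. For $F=\rho^{-\gamma/2}$ and $F=(r+N)^{-2}$ we obtain, respectively,
$$H_\gamma=\gamma[2E+(n-1-\gamma+\epsilon^2)x^2]=\gamma[K+n+1-(\gamma+2\epsilon^2)x^2], \tag{2.13}$$
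$$H_*=4(1-\epsilon)E+2(1+2\epsilon)y+\frac{2(n-4)y}{1+\epsilon}. \tag{2.14}$$

As $r\to\infty$, we have $\mathring R\to1$ on traceless tensors and $H_{(n+1)/2}\to(n+1)^2/4$. The essential spectrum is therefore bounded below by $(n+1)^2/4-2>0$. To prove strict stability it suffices to show that $Q(h)>0$ for all nonzero $h\in H^1$.

### The NUT solution: proof of Theorem 1

Put $\kappa=1-(n+2)N^2$. Equation (2.2) can be written as
$$f=\rho+\kappa\,r\rho^{-u}\int_N^r\rho(a)^ua^{-2}da .$$
So $y-1$ is $\kappa$ times a positive function. By (2.6), $E-1=\nu(y-1)$, where $\nu$ does not depend on $\kappa$ and satisfies
$$\frac\rho r\nu'=(1-\nu)[3\epsilon^2+2(1-\epsilon^2)\nu]-(n+1)\nu .$$
Regularity at $r=N$ gives $\nu(N)=3/(n+4)$. The right side is positive at $\nu=0$ and negative for $3/(n+4)<\nu<1$. Hence
$$0<\nu\le\frac3{n+4}.$$

**The case $\kappa\le0$.** Here $0<y\le1$ and $(n+1)/(n+4)<E\le1$. By (2.7), (2.8) and (2.10), every eigenvalue of $\mathring R$ is at most $4$. Koiso's formula [14] states that
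$$Q(h)=\int\tfrac12|\nabla_ch_{ab}-\nabla_ah_{cb}|^2+|{\rm div}\,h|^2+(n+1)|h|^2-\langle\mathring Rh,h\rangle .$$
Therefore $Q(h)\ge(n-3)\int|h|^2$.

**The case $\kappa>0$, $n\ge6$.** Now $1<E<y$ and $(n+2)(E-1)<3(y-1)$. The same formulas show that every eigenvalue of $\mathring R$ is less than $3y$. Since $1/(1+\epsilon)\ge1-\epsilon$, we have $H_*\ge6y$. So (2.12) gives $Q>0$.

**The case $\kappa>0$, $n=4$.** Here we need part of $\mathcal H$. Fix $\chi=\eta$ or $\chi=\zeta$. Project the second line of (2.11), as a tensor in $Y,Z$, onto the type of $\chi$. Project the first line, as a bilinear form in $U,Y$, onto the $J$-invariant forms orthogonal to $g_H$ and $\omega$ if $\chi=\eta$, and onto the anti-invariant forms if $\chi=\zeta$. These orthogonal pieces contribute to $\mathcal H$ the amount
$$\mathcal H_\chi=|D\chi+\Omega_\chi|^2+2\sum_a|(Dv_a)_\chi-\chi(S_a\cdot,\cdot)|^2 .$$

Integration by parts on a level set of $r$ shows that the two cross terms have equal integrals. For any real $\alpha$ we may thus replace $\Omega_\chi$ by $(2-\alpha)\Omega_\chi$ and $S_a$ by $\alpha S_a$ inside the squares without changing the total cross term. Dropping the new squares gives
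$$\int\mathcal H_\chi\ge\int 2(1-\alpha^2)(1+\epsilon^2)x^2|\chi|^2+[1-(2-\alpha)^2]\,|\Omega_\chi|^2 .$$
Contracting the definition of $\Omega$ gives
$$|\Omega_\eta|^2=\Big(n-\frac4n\Big)x^2|v_0-\epsilon Jv_1|^2,\qquad |\Omega_\zeta|^2=(n+2)x^2|v_0+\epsilon Jv_1|^2 .$$
We take $\alpha=0$ for $\eta$ and $\alpha=5/3$ for $\zeta$. On each level set,
$$\int\mathcal H\ge\int x^2\Big[(1+\epsilon^2)\big(2|\eta|^2-\tfrac{32}9|\zeta|^2\big)-9|v_0-\epsilon Jv_1|^2+\tfrac{16}3|v_0+\epsilon Jv_1|^2\Big]. \tag{2.15}$$
Since $\mathcal H\ge0$, we may multiply the right side by $(1-2\epsilon)_+(1-\epsilon^2)/(1+\epsilon^2)\in[0,1]$, where $(\cdot)_+$ is the positive part. We combine the result with (2.12), using $H_*$ for all components.

For $n=4$, direct integration gives
$$y-1=\frac{\kappa(r+3N)}{3(r+N)^3},\qquad E-1=\frac{\kappa N^2}{(r+N)^4},$$
so that $\nu\le\epsilon/2$. Using $1<E<y$, the resulting coefficients in $Q$ are bounded below as follows:
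$$\begin{aligned}
\phi:&\quad 4+(2+4\epsilon)(y-1)-(8+4\epsilon)(E-1)\ge4,\\
\psi:&\quad H_*-2\ge4,\\
\eta:&\quad (\tfrac83-4\epsilon)E+\tfrac{10}3+(4\epsilon-2)_+\,y\ge4,\\
\zeta:&\quad (\tfrac{20}3-4\epsilon)E-\tfrac{20}3+(\tfrac49+4\epsilon)y\ge\tfrac49 .
\end{aligned}$$

It remains to treat $h_v$. For $\epsilon\ge1/2$ its coefficient is at least
$$H_*-2E-6\epsilon(y-E)=(2+2\epsilon)E+(2-2\epsilon)y>0 .$$
For $\epsilon\le1/2$, Eqs. (2.8), (2.14) and (2.15) bound the $v$ terms below by
$$y\Big[(4+8\epsilon)(|v_0|^2+|v_1|^2)-24\epsilon|v_0||v_1|-\tfrac{1-2\epsilon}3\big(11|v_0|^2+11\epsilon^2|v_1|^2+86\epsilon|v_0||v_1|\big)\Big]$$
$$\ge\frac y3\Big[(1+46\epsilon)|v_0|^2+(12+22\epsilon)|v_1|^2-2\epsilon(79-86\epsilon)|v_0||v_1|\Big].$$
The function $\epsilon(79-86\epsilon)^2$ is concave on $[0,1/2]$, and its tangent at $1/4$ lies below $619+834\epsilon$. The determinant of the last bracket is therefore at least $12-45\epsilon+178\epsilon^2$, which is positive. This proves Theorem 1. ∎

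### The Bolt solution: proof of Theorem 2

**Step 1: pointwise estimates.** In Steps 1 and 2 we assume $r_B\ge3N$, so that $\epsilon\le1/3$, together with one of the following:

- (i) $k=1$ and $\Gamma(r_B)\ge0$;
- (ii) $B=\mathbb{CP}^u$ and $n\ge6$;
- (iii) $k\le0$, under the hypotheses of part (c).

In each case (2.5) gives $E(r_B)>1$. By (2.6), $E'>0$ whenever $0<E<(n+1)/(n+\frac43)$. Hence
$$E\ge\frac{n+1}{n+4/3}\ge\frac{15}{16}. \tag{2.16}$$

Put $\xi=r_B/r$. Inserting $\rho(a)\le(1-\epsilon^2)a^2$ in (2.2) gives
$$y\le1-\xi^{n+1}+K_+\frac{1-\xi^{n-1}}{n-1}.$$
In case (iii) this gives $y<1$. In case (i) we have $1\le\frac54(n+1)\rho_B$, so $K\le\frac54(n+1)\xi^2$. With this substitution the bound is largest at $\xi^{n-1}=10/(9n+1)$, and
$$y\le1+\frac54\Big(\frac{10}{9n+1}\Big)^{2/(n-1)}<\frac{4(n+1)}{13}. \tag{2.17}$$
The last inequality holds for $n=4$ because $(10/37)^{2/3}<0.43$. It holds for $n=6$ because $(2/11)^{2/5}<0.6$, and for $n\ge8$ because $9/4<36/13$. In particular, for $n=4$,
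$$y<\tfrac{20}{13},\qquad x^2\le\tfrac98y<\tfrac74,\qquad K\le\tfrac{25}4 . \tag{2.18}$$

We now apply (2.12) to each component. Let $W$ denote the Hardy weight minus twice the largest eigenvalue of $\mathring R$ on that component.

For $\psi$ we use $H_2$. By (2.16),
$$W_\psi=2(n+2)E-2(n+1)+2(n-3+\epsilon^2)x^2>0 .$$

For $\zeta$ we use $H_2$ and (2.9). If $k\ge0$, then
$$W_\zeta\ge4E+(2n-8-4\epsilon^2)x^2>0,$$
where (2.18) is used for $n=4$. If $k=-1$, then $x^2<9/8$ and
$$W_\zeta\ge2(n+1)-4|K|-(6+10\epsilon^2)x^2>2(n-3)-4|K|\ge0 .$$

For $\eta$ in case (i), we use $H_2$, (2.9) and (2.17):
$$W_\eta\ge2(n+1)-(6-2\epsilon^2)x^2\ge2(n+1)-\tfrac{13}2y>0 .$$
In case (ii) we use $H_3\ge6E+6y$, which exceeds $2\mathring R_\eta$ by (2.10). In case (iii), $H_2$ gives $W_\eta\ge4E+(2n-8+8\epsilon^2)x^2>0$.

For $h_v$ we use $H_3$, which gives $W_v\ge4E+3(n-4)x^2-2|E-y|$. Thus
$$W_v\ge\begin{cases}2E+(3n-14)x^2,&n\ge6,\\ 2E+2y,&n=4,\ E\ge y,\\ 6E-2y,&n=4,\ E<y.\end{cases} \tag{2.19}$$
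All three are positive.

Finally, for $\phi$ we use $H_n$. By (2.5),
$$W_\phi=-2K+[\,n-2+(n+6)\epsilon^2\,]x^2. \tag{2.20}$$
For $k\le0$ this is positive too, which proves (c). For $k=1$ the only negative term is $-2K$.

**Step 2: non-radial modes.** Call $h$ *radial* if
$$h=\phi(r)\,\Pi+\psi(r)\,(e^0e^0-e^1e^1)/\sqrt2 .$$
The connection and curvature formulas show that $L$ preserves the radial tensors. So $Q$ splits into a radial part and its orthogonal complement. We show that $Q>0$ on the complement in cases (i) and (ii).

Put $b_n=1+2/n$. We first claim that
$$(n-2)(W_v+b_nx^2)>2b_nK. \tag{2.21}$$
For $n\ge6$ we have $2b_n/(n-2)\le2/3$, and $K<2E+nx^2$ by (2.5). The claim then follows from (2.19), since $3n-13\ge2n/3$. For $n=4$, Eqs. (2.5), (2.16), (2.18) and (2.19) give
$$2W_v+3x^2-3K\ge\begin{cases}10-K+(1-10\epsilon^2)x^2>0,&E\ge y,\\ 15+6E-(10+5\epsilon^2)x^2>0,&E<y.\end{cases}$$

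By the last line of (2.11), $\mathcal H\ge|D\phi-V|^2$, where $V$ is a one-form with
$$|V|^2\le A|h_v|^2,\qquad A=b_n(1+\epsilon^2)x^2 .$$
Minimizing over $|h_v|$ gives
$$\mathcal H+W_v|h_v|^2\ge\frac{W_v}{W_v+A}|D\phi|^2 .$$

Write $\phi=\phi_0+\phi_1$, where $\phi_0$ is the average over $\tau$. Since $h$ is orthogonal to the radial tensors, $\phi_0$ has zero mean on $B$. The first nonzero eigenvalue of the Laplacian on a product of projective spaces with ${\rm Ric}_B=g_B$ is $2$. On each level set we therefore have
$$\int|D\phi|^2\ge2K\int\phi_0^2,\qquad \int(e_1\phi)^2\ge\frac{(2\pi/\beta)^2}{f}\int\phi_1^2 .$$

By (2.20) and (2.21), the total coefficient of $\phi_0^2$ satisfies
$$W_\phi+\frac{2KW_v}{W_v+A}\ge(1+\epsilon^2)x^2\Big[n-2-\frac{2b_nK}{W_v+A}\Big]>0 .$$
By the arithmetic-geometric mean inequality and (2.3), the coefficient of $\phi_1^2$ satisfies
$$W_\phi+\frac{(2\pi/\beta)^2}{f}\ge\frac{\sqrt{n-2}\,[1+(n+1)\rho_B]-2}{\rho}>0 .$$
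For $n=4$ the last step uses $5\rho_B\ge4/5$, which holds in case (i).

Thus $Q(h)\ge0$, and equality forces $\phi,\psi,\eta,\zeta$ to vanish. Then $Q(h)\ge\int W_v|h_v|^2$ forces $h_v=0$ as well.

**Step 3: radial modes.** By (2.11), on radial tensors
$$\begin{aligned}Q=\int&\ \dot\phi^2+\dot\psi^2+4w^2\psi^2-2\mathring R_\phi\phi^2-2\mathring R_\psi\psi^2\\&+x^2(\sqrt{n+2}\,\phi+\sqrt n\,\psi)^2+\epsilon^2x^2(\sqrt{n+2}\,\phi-\sqrt n\,\psi)^2 .\end{aligned} \tag{2.22}$$
Per unit volume of $B$ and unit period of $\tau$, this form depends only on $(k,N,r_B)$. It makes sense for all real $k\ge0$ and $0<N<r_B$. Geometrically, one takes for $B$ a small ball in a complex space form and fixes $\beta$ by (2.3). We study it on this whole parameter region.

*The radial kernel has dimension at most one, and is zero unless $\Gamma(r_B)=0$.* A zero mode is analytic and transverse traceless, so it solves the linearized Einstein equations. We first show that it is determined by $\phi(r_B)$.

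Suppose that $\phi(r_B)=0$ and $h\ne0$. Smoothness gives $\psi(r_B)=0$. So $(\phi,\psi)$ starts with $(\phi_j,\psi_j)(r-r_B)^j$ for some $j\ge1$. The leading terms of the equations of (2.22) are
$$j^2\phi_j=0,\qquad (j^2-1)\psi_j=0 .$$
Hence $j=1$, $\phi_1=0$ and $\psi_1\ne0$. But then
$$({\rm div}\,h)(e_0)=\dot h_{00}+w(h_{00}-h_{11})+nx\Big(h_{00}-\tfrac1n{\rm tr}_Hh\Big)$$
has the nonzero leading term $\sqrt{2f}\,\psi_1$. This contradicts transversality.

Next, the metric perturbed by a radial tensor has the form $dt^2+a^2\theta^2+b^2ds_B^2$. For such a metric put $x=\dot b/b$, $q=Na/b^2$, $w=\dot a/a$ and $\mathcal X=x/q$. The equation ${\rm Ric}_{00}={\rm Ric}_{11}$ reads $\dot x=wx-x^2-q^2$. Together with $\dot q=q(w-2x)$, it makes
$$C=(\mathcal X^2-1)/b^2$$
constant. On the background, $\mathcal X=r/N$ and $C=N^{-2}$.

For a zero mode, $\delta C$ is therefore constant. Near infinity it is a combination of components of $h$ and $\nabla_{e_0}h$ with bounded coefficients. Since $h\in H^1$, we get $\delta C=0$.

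At the bolt, smoothness gives $\dot a=2\pi/\beta$, and the horizontal Einstein equation gives $2wx=k/b^2+n+1$. So there
$$\mathcal X=\frac{\beta\,[k+(n+1)b^2]}{4\pi N}.$$
Linearizing $\mathcal X^2-1=Cb^2$ at the bolt and using (2.3), we find $\Gamma(r_B)\,\delta(b^2)=0$. Since $\delta(b^2)$ is a nonzero multiple of $\phi(r_B)$, the assertion follows.

*Counting the negative modes.* In the variable $r/r_B$, the forms (2.22) have a common domain and depend continuously on the parameters. Their essential spectrum stays above a positive constant. The number of negative eigenvalues is therefore constant on each of the two connected regions $\Gamma(r_B)>0$ and $\Gamma(r_B)<0$.

The first region contains points with $k=0$ and $r_B\ge3N$. There $Q>0$ by Step 1, so $Q>0$ throughout that region.

In the second region take $\phi=\rho^{-(n+1)/2}$ and $\psi=0$. Integrating by parts and using (2.13) and (2.5),
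$$Q=\int\phi^2\Big[n+1-K-\big(1-(2n+6)\epsilon^2\big)x^2\Big].$$
This is negative when $(2n+6)N^2\le r_B^2$ and $k$ is large. So there is a negative mode throughout the second region.

By continuity, the lowest eigenvalue is zero when $\Gamma(r_B)=0$. It is simple, so the next eigenvalue is positive there. Hence the second region has exactly one negative radial mode.

In part (a), the large branch and the point $T_{\min}$ satisfy (i) and $r_B\ge3N$. In part (b), both branches satisfy (ii) and $r_B>3N$. Steps 2 and 3 now prove both parts. ∎

### The action difference: proof of Theorem 3

Take $B=\mathbb{CP}^u$, of volume $V_B$, and $s=1/(u+1)$. The NUT and Bolt solutions with the same $N$ then have the same boundary. Let $m$ be the mass parameter, which enters $f$ as $-2mr/\rho^u$. With counterterm subtraction [17,7],
$$I=\frac{\beta V_B}{8\pi}\Big[m-(n+1)\int_N^{r_+}\rho^u\,dr\Big]+I_0(N),$$
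where $I_0$ is the same for all the solutions. Indeed, the bulk term gives the integral. The Gibbons-Hawking term and the leading counterterm give $(n+1)m$ and $-nm$. The dependence of the other counterterms on $m$ vanishes at infinity.

Reading $m_{\rm Bolt}-m_{\rm NUT}$ from (2.2), we obtain
$$I_{\rm Bolt}-I_{\rm NUT}=-\frac{\beta V_B}{16\pi}\int_N^{r_B}\frac{\rho^u\,\Gamma(r)}{r^2}\,dr . \tag{2.23}$$
The function $\Gamma$ is increasing. So the difference is positive on the small branch and at $T_{\min}$.

Integrating by parts and using (2.3), we can write (2.23) as $n\beta V_BN^{n-1}\Phi/16\pi$, where
$$\Phi(X,N)=\int_1^X(z^2-1)^{u-1}\big[1-sz+(n+1)N^2(z^2-1)\big]\,dz .$$
For $u=1$ this is proportional to Warnick's reduced action [11]. The bracket vanishes at the two Bolt values $X_-<X_+$ and is negative between them. Along the large branch, therefore,
$$\frac{d\Phi}{dN^2}=(n+1)\int_1^{X_+}(z^2-1)^u\,dz>0 .$$

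As $N\to0$ we have $X_-\to1/s$ and $X_+\to\infty$. Fix $X_1>1/s$ so large that $\Phi(X_1,0)<0$. For small $N$ it follows that $\Phi(X_+,N)\le\Phi(X_1,N)<0$. Hence $\Phi$ has exactly one zero on the large branch, and this zero is simple. Since $T=s/4\pi N$, Theorem 3 follows. ∎

## III. Conclusion

We have determined the linear stability of the Taub-NUT/Bolt-AdS solutions of degree one over $\mathbb{CP}^u$, and of the Bolt solutions of degree one over $(S^2)^u$, against all normalizable perturbations in every even dimension from six on. The large Bolt is stable from the minimum temperature upward, before it dominates the ensemble. The small Bolt always has a negative mode.

The NUT solution has no negative mode at any temperature. The windows found in [9,10] from its entropy and specific heat thus do not mark the onset of a Euclidean instability. There is no contradiction: $T$ is tied to $N$, so varying $T$ changes the boundary geometry, which normalizable perturbations keep fixed. Over $\mathbb{CP}^u$, the NUT-Bolt transition, reported in [9,10] for odd $u$ only, occurs once for every $u\ge2$. Both phases are strictly stable at the transition.

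Some cases are not covered. Our estimate (2.21) does not extend to $u=1$, so Warnick's conjecture for the four-dimensional Bolt is not settled here. Outside Theorem 2(b), we have not excluded further, non-radial negative modes of the small Bolt. We also have no stability result for Bolts with $r_B<3N$, or for hyperbolic Bolts with $\rho_B<2/(n-3)$. It would be interesting to know whether new instabilities appear in these ranges.

## References

[1] S. W. Hawking and D. N. Page, Commun. Math. Phys. **87**, 577 (1983).

[2] D. J. Gross, M. J. Perry and L. G. Yaffe, Phys. Rev. D **25**, 330 (1982).

[3] T. Prestidge, arXiv:hep-th/9907163.

[4] P. T. Chruściel, E. Delay and P. Klinger, arXiv:1710.07597; P. Klinger, arXiv:1806.05023.

[5] A. Chamblin, R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D **59**, 064010 (1999).

[6] D. N. Page and C. N. Pope, Class. Quantum Grav. **4**, 213 (1987).

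[7] A. Awad and A. Chamblin, arXiv:hep-th/0012240; R. Clarkson, L. Fatibene and R. B. Mann, arXiv:hep-th/0210280.

[8] C. V. Johnson, Class. Quantum Grav. **31**, 225005 (2014).

[9] C. O. Lee, arXiv:1408.2073.

[10] C. O. Lee, arXiv:1510.06217.

[11] C. Warnick, arXiv:hep-th/0602127.

[12] J. Fine, arXiv:2212.00526.

[13] G. Li, arXiv:2612.24855, Theorem 1.4.

[14] A. L. Besse, *Einstein Manifolds* (Springer, 1987), Chapter 12.

[15] E. Delay, arXiv:2611.30754.

[16] M. B. Law, arXiv:2611.10444.

[17] R. Emparan, C. V. Johnson and R. C. Myers, Phys. Rev. D **60**, 104001 (1999).
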